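\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title{A short proof of slow mixing\\ in $\Z_2$ hyperlattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malacan recently proved that block dynamics for $\Z_2$ gauge theory on the $k$-cells of the torus $\Z_N^m$ mix exponentially slowly at low temperature whenever $\ell=m-k\ge2$. We give a short, self-contained proof of this theorem for the same range of temperatures. Summing the spins over parallel $k$-dimensional tori turns a configuration into a subset of $\Z_N^\ell$, and its defects into the edge boundary of that subset. Homology, duality and filling inequalities for cycles are then replaced by the ordinary edge-isoperimetric inequality. The proof also gives a stronger bound: the exponent is of order $N^{\ell-1}$ for all block sizes up to a constant multiple of $N^\ell$.
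\end{abstract}

\section{Introduction}
We begin with earlier work and the definitions. We then state the result and compare our proof with the existing one.

\subsection{Literature}
Ising models with spins on $k$-cells go back to Wegner \cite{Wegner}. For $k=0$, slow relaxation at low temperature is classical, see Thomas \cite{Thomas}. For $k\ge1$ the question has mostly been studied in connection with quantum memories. Following Dennis, Kitaev, Landahl and Preskill \cite{DKLP}, Alicki et al.\ \cite{AHHH} proved that the four-dimensional toric code is thermally stable. They correct each connected component of the defect set separately, read off a \emph{dressed observable}, and show by a Peierls argument that it rarely changes. The method is extended to other codes in \cite{BCHM}. Stahl, Placke, Khemani and Li \cite{SPKL} and Thorngren \cite{Thorngren} prove slow mixing for $k=1$, $m=3$, also for perturbed Hamiltonians. Quantum perturbations are treated in \cite{DLV,LMF}.

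The closest work is that of Malacan \cite{Malacan}. Its main theorem covers all $k\le m-2$, has an explicit temperature threshold, and allows updates on blocks of arbitrary shape whose size grows with $N$. This is the theorem we reprove. The same paper shows rapid mixing at high temperature, which we do not revisit.

\subsection{Model}
Fix $N\ge3$ and $0\le k\le m-2$, and put $\ell\coloneqq m-k$. A \emph{$j$-cell} of $\Z_N^m$ is a pair $[x;I]$ with $x\in\Z_N^m$, $I\subseteq\{1,\dots,m\}$ and $|I|=j$. Its $2j$ \emph{faces} are $[x;I\setminus\{i\}]$ and $[x+e_i;I\setminus\{i\}]$ for $i\in I$. A \emph{$j$-form} is a $\Z_2$-valued function on the $j$-cells, and $C^j$ is the group of $j$-forms. We identify a form with its support. Thus addition is symmetric difference, and $|\omega|$ counts the cells where $\omega=1$. The derivative $d\colon C^j\to C^{j+1}$ sums over faces:
\begin{equation}\label{eq:d}
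d\omega[x;I]\coloneqq\sum_{i\in I}\big(\omega[x;I\setminus\{i\}]+\omega[x+e_i;I\setminus\{i\}]\big).
\end{equation}
It satisfies $dd=0$, and $\omega$ is \emph{closed} if $d\omega=0$. The Gibbs measure at inverse temperature $\beta>0$ is
\[
\mu(\tau)\coloneqq\frac1Z\exp\Big(\beta\sum_c(-1)^{d\tau(c)}\Big),\qquad\tau\in C^k,
\]
where $c$ runs over the $(k+1)$-cells. The cells of $d\tau$ are the \emph{defects} of $\tau$.

\subsection{Block dynamics}\label{sec:dyn}
We use the dynamics of \cite{Malacan}. Let $\B$ be a finite family of sets of $k$-cells, called \emph{blocks}, which cover all $k$-cells, and let $\lambda=\lambda(\B)\coloneqq\max_{B\in\B}|B|$. One step from $\tau$ goes as follows. Draw a block $B$ from a fixed distribution $(p_B)_{B\in\B}$. Draw a proposal $\tau'$ from a kernel $Q_B(\tau,\cdot)$ that changes no spin outside $B$. Move to $\tau'$ with some probability $\alpha(\tau,\tau')$, and otherwise stay at $\tau$.

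We assume that the resulting kernel $P$ is irreducible and reversible with respect to $\mu$. The \emph{block dynamics} $(\tau_t)_{t\ge0}$ takes steps of $P$ at rate $|\B|$, so its generator is $|\B|(P-I)$. Every process satisfying Condition (A) of \cite{Malacan} is of this form.

\subsection{Mixing times and bottleneck ratio}
The mixing time is
\[
\tmix(\epsilon)\coloneqq\inf\Big\{t\ge0:\max_{\tau}\|\Prob_\tau(\tau_t\in\cdot)-\mu\|_{TV}<\epsilon\Big\}.
\]
We need the usual bottleneck bound \cite[Section 7.2]{LP} only for a set of measure~$\frac12$.

\begin{Lemma}\label{lem:bottleneck}
Let $\sigma\colon C^k\to\Z_2$ satisfy $\mu(\sigma=0)=\frac12$. Let $\tau\sim\mu$, let $\tau'\sim P(\tau,\cdot)$, and put $\Phi\coloneqq\Prob(\sigma(\tau)\ne\sigma(\tau'))$. Then
\[
\tmix(\epsilon)\ge\frac{\frac12-\epsilon}{|\B|\,\Phi},\qquad\epsilon\in(0,\tfrac12).
\]
\end{Lemma}
\begin{proof}
Start from $\tau_0\sim\mu$. The expected number of steps up to time $t$ that change $\sigma$ is $t|\B|\Phi$, so $\Prob(\sigma(\tau_t)\ne\sigma(\tau_0))\le t|\B|\Phi$. If the law at time $t$ is within $\epsilon$ of $\mu$ from every initial state, the same probability is at least $\frac12-\epsilon$.
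\end{proof}

\subsection{Main results}
Put
\[
D\coloneqq2(\ell-1)(2k+3),\qquad\beta_0\coloneqq\frac{1+\log(D-1)}2 .
\]
The number $\beta_0$ is the threshold of \cite{Malacan}.

\begin{Theorem}\label{thm:main}
Suppose that $\theta\coloneqq\beta-\beta_0>0$, and let $K\coloneqq1+16\ell(D+1)/\theta^2$. For every $N\ge3$, every block dynamics and every $\epsilon\in(0,\frac12)$,
\[
\tmix(\epsilon)\ge\frac1{2|\B|}\Big(\frac12-\epsilon\Big)\exp\Big(\frac{\theta}{2N}\big(N^\ell-K\lambda(\B)\big)\Big).
\]
\end{Theorem}

\begin{Corollary}\label{cor:main}
Let $\beta>\beta_0$. For each $N\ge3$ consider a block dynamics with blocks $\B_N$, and suppose that $\lambda(\B_N)\le N^\ell/(2K)$ for all large $N$. There is $C>0$, depending only on $k,m,\beta$ and the sequence $(\B_N)$, such that for all $N\ge3$ and $\epsilon\in(0,\frac12)$,
\[
\tmix(\epsilon)\ge\frac C{|\B_N|}\Big(\frac12-\epsilon\Big)\exp\Big(\frac\theta4N^{\ell-1}\Big).
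\]
If $|\B_N|$ grows polynomially, the mixing time is therefore at least exponential in $N^{\ell-1}$.
\end{Corollary}

The corollary contains \cite[Theorem 1.6]{Malacan}. That theorem makes the stronger assumption
\begin{equation}\label{eq:old}
\lambda(\B_N)=o\big(N^\ell/(\log N)^{\ell/(\ell-1)}\big),
\end{equation}
and gives the same bound with exponent $c\,(N/\lambda(\B_N)^{1/\ell})^{\ell-1}\le cN^{\ell-1}$ for some $c>0$.

\begin{Remark}
We have $K\to1$ as $\beta\to\infty$, and Theorem \ref{thm:main} cannot hold in general with $K<1$. Indeed, for $k=0$, resampling the whole torus as a single block has $\lambda=N^\ell$ and $\tmix(\epsilon)\le\log(1/\epsilon)$.
\end{Remark}

\subsection{Contribution and proof strategy}
The proof in \cite{Malacan} restricts to configurations whose defect clusters are smaller than a cutoff, fills each cluster with a $k$-form, and sorts the corrected configurations by cohomology class. It relies on Poincar\'e duality, the universal coefficient theorem, a lower bound on the size of non-trivial cycles, and a filling inequality for cycles of every dimension \cite[Appendix A]{Malacan}.

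We keep the idea, from \cite{AHHH,SPKL,Malacan}, of correcting clusters one at a time. Three changes shorten the argument.

First, we \emph{project before correcting}. Summing over $k$ coordinate directions maps $\tau$ to a subset of $\Z_N^\ell$, and a small cluster to the edge boundary of such a subset. We therefore only fill sets of edges by sets of vertices, and none of the four tools above is needed. The separation between cohomology classes becomes the fact that a non-empty subset of $\Z_N^\ell$ without boundary has $N^\ell$ elements.

Second, we use a known form of the Peierls estimate that holds for arbitrary sets of cells. Clusters that wind around the torus then need no separate estimate.

Third, we bound one exponential moment of the total volume filled near the updated block. This removes the cutoff, and it is the source of the stronger bound.

To our knowledge, the first and third steps are new in this problem. The standard ingredients are credited where they appear and are all proved here. Section \ref{sec:calculus} contains the projection and the isoperimetric inequality, and Section \ref{sec:slow} proves the theorem.

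\section{Discrete calculus on the finite torus}\label{sec:calculus}
The two lemmas of this section are all the geometry we need.

\subsection{Projection}
Write $\Z_N^m=\T\times\Z_N^k$ with $\T\coloneqq\Z_N^\ell$, and let $J\coloneqq\{\ell+1,\dots,m\}$. The \emph{projection} of $\omega\in C^{k+j}$ is the $j$-form on $\T$ given by
\[
\bar\omega[x;I]\coloneqq\sum_{y\in\Z_N^k}\omega[(x,y);I\cup J].
\]
Thus a $k$-form projects to a set of vertices of $\T$, and a $(k+1)$-form to a set of edges. For $k=0$ the projection is the identity. For $k=1$ the values of $\bar\tau$ are the Polyakov loops, which are commonly viewed as Ising spins in physics \cite{SY}.

\begin{Lemma}\label{lem:proj}
The projection is additive, and it satisfies $|\bar\omega|\le|\omega|$ and $\overline{d\omega}=d\bar\omega$.
\end{Lemma}
\begin{proof}
Additivity is clear. Each cell of $\Z_N^m$ contributes to at most one value of $\bar\omega$, so $|\bar\omega|\le|\omega|$. Now apply \eqref{eq:d} to the cell $[(x,y);I\cup J]$ and sum over $y$. For $i\in J$ the two resulting sums differ by a shift of $y$, so they cancel. The terms with $i\in I$ give $d\bar\omega[x;I]$.
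\end{proof}

\subsection{Edge isoperimetry}
For $A\subseteq\T$, the $1$-form $dA$ is the edge boundary of $A$. The bounds below are a weak form of the edge-isoperimetric inequality on the torus \cite{BL}. We prove them by the translation argument of Coulhon and Saloff-Coste \cite{CSC}.

\begin{Lemma}\label{lem:fill}
Let $\xi$ be a closed $1$-form on $\T$ with $|\xi|<N^{\ell-1}$. Then $\xi=dA$ for a set $A\subseteq\T$ with $|A|\le N|\xi|$ and $|A|\le2|\xi|^{\ell/(\ell-1)}$.
\end{Lemma}
\begin{proof}
Extend $\xi$ periodically to $\Z^\ell$, and let $f(x)$ be its sum along a path from $0$ to $x$. This does not depend on the path, since $\xi$ sums to zero around every unit square. Hence $df=\xi$. The function $x\mapsto f(x+Ne_i)+f(x)$ has zero derivative, so it is constant. Its value at $x$ is the sum of $\xi$ along the circle of $\T$ through $x$ in direction $i$. There are $N^{\ell-1}$ disjoint such circles, so one of them avoids $\xi$, and the constant is $0$. Thus $f$ is periodic and defines a set $A\subseteq\T$ with $dA=\xi$.

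Passing to the complement if necessary, assume $|A|\le N^\ell/2$. If $A$ is empty we are done. Otherwise let $r$ be the least positive integer with $r^\ell\ge2|A|$, so that $r\le N$. Let $v$ range over $\{0,\dots,r-1\}^\ell$. These vectors are distinct in $\T$, so $\sum_v|A\cap(A-v)|\le|A|^2$. Hence some $v$ has $|A\cap(A-v)|\le|A|/2$. For this $v$, the triangle inequality gives
\[
|A|\le|A\triangle(A-v)|\le\sum_{i=1}^\ell v_i\,|A\triangle(A-e_i)|\le(r-1)|\xi|,
\]
because $|A\triangle(A-e_i)|$ counts the edges of $\xi$ in direction $i$. The first bound follows from $r\le N$. Since $(r-1)^\ell<2|A|$, we also get $|A|^{\ell-1}\le2|\xi|^\ell$, which implies the second.
\end{proof}

\section{Slow mixing at low temperature}\label{sec:slow}
We now construct the function $\sigma$ for Lemma \ref{lem:bottleneck} and show that a stationary step rarely changes it.

\subsection{Vortex clusters and decoder}
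Call two distinct $(k+1)$-cells \emph{adjacent} if they are faces of a common $(k+2)$-cell. A $(k+1)$-cell is a face of $2(\ell-1)$ such cells, each with $2k+3$ other faces, so it has at most $D$ neighbours. The \emph{vortex clusters} of $\tau$ are the connected components of $d\tau$, and $\Gamma(\tau)$ denotes the set of them. Every cluster is closed. Indeed, since $dd\tau=0$, a $(k+2)$-cell has an even number of faces in $d\tau$, and these all lie in one cluster.

To each closed $(k+1)$-form $\gamma$ we attach a set $A_\gamma\subseteq\T$, fixed once and for all. If $|\gamma|<N^{\ell-1}$, then by Lemma \ref{lem:proj} we may apply Lemma \ref{lem:fill} to $\bar\gamma$. We let $A_\gamma$ be the resulting set, so that $dA_\gamma=\bar\gamma$. If $|\gamma|\ge N^{\ell-1}$, we put $A_\gamma\coloneqq\T$. In both cases
\begin{equation}\label{eq:volume}
|A_\gamma|\le N|\gamma|\qquad\text{and}\qquad|A_\gamma|\le2|\gamma|^{\ell/(\ell-1)}\le2|\gamma|^2 .
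\end{equation}

\begin{Def}
For $\tau\in C^k$, let $\sigma(\tau)\in\Z_2$ be the value at the origin of $\T$ of the $0$-form
\[
F(\tau)\coloneqq\bar\tau+\sum_{\gamma\in\Gamma(\tau)}A_\gamma .
\]
\end{Def}

\subsection{The two sectors}
The sets $\{\sigma=0\}$ and $\{\sigma=1\}$ have equal mass, and passing between them requires a change of volume $N^\ell$. To state this, let
\[
U(\tau,\tau')\coloneqq\sum_{\gamma\in\Gamma(\tau)\setminus\Gamma(\tau')}|A_\gamma| .
\]

\begin{Lemma}\label{lem:sectors}
We have $\mu(\sigma=0)=\frac12$. Moreover, if $\sigma(\tau)\ne\sigma(\tau')$, then
\begin{equation}\label{eq:cover}
|\tau+\tau'|+U(\tau,\tau')+U(\tau',\tau)\ge N^\ell .
\end{equation}
\end{Lemma}
\begin{proof}
Let $\eta\coloneqq\{[(x,0);J]:x\in\T\}$. Every $(k+1)$-cell has zero or two faces in $\eta$, so $d\eta=0$. Hence $\tau\mapsto\tau+\eta$ preserves $\mu$ and $\Gamma(\tau)$. It changes $\sigma$ because $\bar\eta=\T$. This proves the first claim.

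For the second, let $\Gamma\coloneqq\Gamma(\tau)\triangle\Gamma(\tau')$. If some $\gamma\in\Gamma$ has $|\gamma|\ge N^{\ell-1}$, then $|A_\gamma|=N^\ell$ and \eqref{eq:cover} holds. Otherwise, by Lemma \ref{lem:proj}, the $0$-form
\begin{equation}\label{eq:difference}
F(\tau)+F(\tau')=\overline{\tau+\tau'}+\sum_{\gamma\in\Gamma}A_\gamma
\end{equation}
has derivative $\overline{d\tau+d\tau'}+\sum_{\gamma\in\Gamma}\bar\gamma=0$, so it is constant. It equals $1$ at the origin, hence at all $N^\ell$ vertices. The sets on the right of \eqref{eq:difference} therefore cover $\T$, which gives \eqref{eq:cover}.
\end{proof}

\subsection{Bottleneck estimate}
Both parts of the next lemma are known. Part (a) comes from the expansion behind Griffiths' first inequality. See \cite{BF} for contour estimates of this kind, and \cite[Lemma 22]{Yuan} for the corresponding statement for codes. Part (b) is Kesten's count of lattice animals \cite[Chapter 5]{Kesten}.

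\begin{Lemma}\label{lem:peierls}
\textup{(a)} Every set $S$ of $(k+1)$-cells satisfies $\mu(S\subseteq d\tau)\le e^{-2\beta|S|}$.

\textup{(b)} For every $(k+1)$-cell $c$ we have $\sum_{\gamma\ni c}e^{-2\beta_0|\gamma|}\le2$, where the sum is over connected sets $\gamma$ of $(k+1)$-cells.
\end{Lemma}
\begin{proof}
(a) Let $\chi_c(\tau)\coloneqq(-1)^{d\tau(c)}$. Put $s_c\coloneqq-1$ for $c\in S$ and $s_c\coloneqq1$ otherwise, and consider
\[
Z_S\coloneqq\sum_\tau\exp\Big(\beta\sum_cs_c\chi_c(\tau)\Big)=\sum_\tau\prod_c\big(\cosh\beta+s_c\chi_c(\tau)\sinh\beta\big).
\]
Any product of the $\chi_c$ is a character of $C^k$, so its sum over $\tau$ is $0$ or $|C^k|$. Expanding, we see that $Z_S$ is a polynomial in the signs $s_c$ with non-negative coefficients. Hence $Z_S\le Z_\emptyset=Z$. If $S\subseteq d\tau$, then $\sum_c\chi_c(\tau)=\sum_cs_c\chi_c(\tau)-2|S|$. Therefore $\mu(S\subseteq d\tau)\le e^{-2\beta|S|}Z_S/Z\le e^{-2\beta|S|}$.

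(b) Keep each $(k+1)$-cell independently with probability $\rho\coloneqq1/(D-1)$. A connected set $\gamma\ni c$ of $n$ cells contains at least $n-1$ adjacent pairs, so it has at most $(D-2)n+2$ outside neighbours. It is therefore the component of $c$ among the kept cells with probability at least
\[
\rho^n(1-\rho)^{(D-2)n+2}\ge\tfrac12\big(e(D-1)\big)^{-n}=\tfrac12e^{-2\beta_0n}.
\]
Here we used $(1-\rho)^{D-2}\ge e^{-1}$ and, as $D\ge6$, $(1-\rho)^2\ge\frac12$. These events are disjoint, so their probabilities sum to at most $1$.
\end{proof}

For a set $B$ of $k$-cells, let $B^+$ consist of the $(k+1)$-cells with a face in $B$, together with their neighbours. Then $|B^+|\le2\ell(D+1)|B|$. Whether a set $\gamma$ is a cluster of $\tau$ depends only on the values of $d\tau$ on $\gamma$ and its neighbours. Hence, if $\tau$ and $\tau'$ agree outside $B$, every $\gamma\in\Gamma(\tau)\setminus\Gamma(\tau')$ meets $B^+$, and
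\begin{equation}\label{eq:local}
U(\tau,\tau')\le V_B(\tau)\coloneqq\sum_{\gamma\in\Gamma(\tau):\ \gamma\cap B^+\ne\emptyset}|A_\gamma| .
\end{equation}

\begin{Lemma}\label{lem:moment}
If $\theta=\beta-\beta_0>0$, then every set $B$ of $k$-cells satisfies
\[
\E_\mu\big[e^{\theta V_B/N}\big]\le\exp\Big(\frac{4|B^+|}{\theta N}\Big).
\]
\end{Lemma}
\begin{proof}
Let $\gamma$ range over the closed connected sets of $(k+1)$-cells that meet $B^+$, and put $w_\gamma\coloneqq e^{\theta|A_\gamma|/N}-1\ge0$. Then
\[
e^{\theta V_B(\tau)/N}=\prod_\gamma\big(1+w_\gamma\mathbf 1\{\gamma\in\Gamma(\tau)\}\big).
\]
Distinct clusters of $\tau$ are disjoint. So, by Lemma \ref{lem:peierls}(a), distinct sets $\gamma_1,\dots,\gamma_n$ are all clusters with probability at most $\prod_ie^{-2\beta|\gamma_i|}$. Expanding the product gives
\[
\E_\mu\big[e^{\theta V_B/N}\big]\le\prod_\gamma\big(1+w_\gamma e^{-2\beta|\gamma|}\big)\le\exp\Big(\sum_\gamma w_\gamma e^{-2\beta|\gamma|}\Big).
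\]
For $x\ge0$ we have $e^x-1\le xe^x$ and $x^2\le e^x$. Together with \eqref{eq:volume}, these give
\[
w_\gamma\le\frac{\theta|A_\gamma|}{N}\,e^{\theta|A_\gamma|/N}\le\frac{2\theta|\gamma|^2}N\,e^{\theta|\gamma|}\le\frac2{\theta N}\,e^{2\theta|\gamma|}.
\]
Thus $w_\gamma e^{-2\beta|\gamma|}\le\frac2{\theta N}e^{-2\beta_0|\gamma|}$. Finally, $\sum_\gamma e^{-2\beta_0|\gamma|}\le2|B^+|$ by Lemma \ref{lem:peierls}(b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau\sim\mu$ and take one step of the dynamics. Let $B$ be the chosen block, which is independent of $\tau$, and let $\tau'$ be the state after the step. Then $|\tau+\tau'|\le\lambda$. If $\sigma(\tau)\ne\sigma(\tau')$, Lemma \ref{lem:sectors} shows that $U(\tau,\tau')$ or $U(\tau',\tau)$ is at least $(N^\ell-\lambda)/2$. By reversibility these two variables have the same law. Using \eqref{eq:local}, Markov's inequality and Lemma \ref{lem:moment}, we obtain
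\begin{align*}
\Phi&\le2\sum_{B\in\B}p_B\,\mu\Big(V_B\ge\frac{N^\ell-\lambda}2\Big)\\
&\le2\exp\Big(-\frac{\theta(N^\ell-\lambda)}{2N}+\frac{8\ell(D+1)\lambda}{\theta N}\Big)
=2\exp\Big(-\frac\theta{2N}\big(N^\ell-K\lambda\big)\Big).
\end{align*}
Since $\mu(\sigma=0)=\frac12$, Lemma \ref{lem:bottleneck} gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For all large $N$, the exponent in Theorem \ref{thm:main} is at least $\frac\theta4N^{\ell-1}$. For the finitely many other $N$ it is at least $\frac\theta4N^{\ell-1}-M$, where $M\ge0$ depends only on $k,m,\beta$ and $(\B_N)$. Take $C\coloneqq e^{-M}/2$.
\end{proof}

\begin{Remark}
If only the bound of \cite{Malacan} is wanted, a union bound can replace Lemma~\ref{lem:moment}. Suppose $\lambda\le N^\ell/2$. In one step, at most $2|B^+|\le4\ell(D+1)\lambda$ clusters appear or disappear. By \eqref{eq:cover} and \eqref{eq:volume}, a change of $\sigma$ forces one of them to have size at least
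\[
g\coloneqq\Big(\frac{N^\ell}{16\ell(D+1)\lambda}\Big)^{(\ell-1)/\ell}.
\]
Lemma \ref{lem:peierls} then gives $\Phi\le4\binom m{k+1}N^me^{-2\theta g}$. Condition \eqref{eq:old} says exactly that $g/\log N\to\infty$, so the prefactor is absorbed. Taking $B\coloneqq\tau+\tau'$, this version applies to every $\mu$-reversible kernel that changes at most $\lambda$ spins per step.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AHHH}
R.~Alicki, M.~Horodecki, P.~Horodecki and R.~Horodecki,
\emph{On thermal stability of topological qubit in Kitaev's 4D model},
Open Syst. Inf. Dyn. 17 (2010), 1--20; arXiv:0811.0033.

\bibitem{BL}
B.~Bollob\'as and I.~Leader,
\emph{Edge-isoperimetric inequalities in the grid},
Combinatorica 11 (1991), 299--314.

\bibitem{BCHM}
H.~Bombin, R.~W.~Chhajlany, M.~Horodecki and M.~A.~Martin-Delgado,
\emph{Self-correcting quantum computers},
New J. Phys. 15 (2013), 055023; arXiv:0907.5228.

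\bibitem{BF}
J.~Bricmont and J.-R.~Fontaine,
\emph{Correlation inequalities and contour estimates},
J. Stat. Phys. 26 (1981), 745--753.

\bibitem{CSC}
T.~Coulhon and L.~Saloff-Coste,
\emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es},
Rev. Mat. Iberoamericana 9 (1993), 293--314.

\bibitem{DKLP}
E.~Dennis, A.~Kitaev, A.~Landahl and J.~Preskill,
\emph{Topological quantum memory},
J. Math. Phys. 43 (2002), 4452--4505.

\bibitem{DLV}
W.~De Roeck, A.~Lucas and N.~Vandenbosch,
\emph{Robust thermal topological order in sound quantum codes},
arXiv:2612.17064 (2026).

\bibitem{Kesten}
H.~Kesten,
\emph{Percolation Theory for Mathematicians},
Birkh\"auser, 1982.

\bibitem{LP}
D.~A.~Levin and Y.~Peres,
\emph{Markov Chains and Mixing Times}, 2nd ed.,
American Mathematical Society, 2017.

\bibitem{LMF}
J.~Liu, D.~Ma and J.~Fang,
\emph{Robust quantum memory in thermal equilibrium},
arXiv:2611.36879 (2026).

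\bibitem{Malacan}
A.~Malacan,
\emph{Slow and rapid mixing in $\Z_2$ hyperlattice gauge theory},
arXiv:2611.19051 (2026).

\bibitem{SPKL}
C.~Stahl, B.~Placke, V.~Khemani and Y.~Li,
\emph{Slow mixing and emergent one-form symmetries in three-dimensional $\Z_2$ gauge theory},
arXiv:2601.06010 (2026).

\bibitem{SY}
B.~Svetitsky and L.~G.~Yaffe,
\emph{Critical behavior at finite-temperature confinement transitions},
Nuclear Phys. B 210 (1982), 423--447.

\bibitem{Thomas}
L.~E.~Thomas,
\emph{Bound on the mass gap for finite volume stochastic Ising models at low temperature},
Comm. Math. Phys. 126 (1989), 1--11.

\bibitem{Thorngren}
R.~Thorngren,
\emph{Perturbatively stable self-correcting classical memory from gauge averaging},
arXiv:2607.20605 (2026).

\bibitem{Wegner}
F.~J.~Wegner,
\emph{Duality in generalized Ising models and phase transitions without local order parameters},
J. Math. Phys. 12 (1971), 2259--2272.

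\bibitem{Yuan}
A.~C.~Yuan,
\emph{One-shot any code},
arXiv:2610.02137 (2026).

\end{thebibliography}
\end{document}
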